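\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\tp}{tp}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[An elementary bound for the $\WL$-dimension of circulants]{An elementary lower bound for the Weisfeiler-Leman dimension of circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given for the theorem of Wu, Ren, and Ponomarenko on circulant graphs of large Weisfeiler-Leman dimension. The same construction improves their bound $c\sqrt{\log n}$ to $c\log n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circulant} of order $n$ is a graph $\cay(\mZ_n,X)$ on the residues modulo~$n$, in which $x$ is joined to $y$ whenever $y-x\in X$. Isomorphism of circulants can be decided in polynomial time, as was shown by Evdokimov and Ponomarenko~\cite{EP04} and by Muzychuk~\cite{Muz}. Both solutions depend on algebraic tools, and one may ask whether the $m$-dimensional Weisfeiler-Leman algorithm, for some fixed $m$, would do as well.

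Call two graphs \emph{$\WL_m$-equivalent} if this algorithm fails to tell them apart. The \emph{$\WL$-dimension} of a graph $\Gamma$ is the least $m\ge1$ for which every graph $\WL_m$-equivalent to $\Gamma$ is isomorphic to it~\cite{Gro}. If $\Gamma$ is a circulant and only circulants are compared with it, we speak of the \emph{relative} $\WL$-dimension; it never exceeds the ordinary one.

Cai, F\"urer, and Immerman~\cite{CFI} showed that the $\WL$-dimension of general graphs is unbounded. For circulants of prime power order it is at most~$3$~\cite{Pon}. For any circulant of order $n$, the relative dimension is at most $\Omega(n)+3$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity~\cite{WP}. That no constant bound holds for all circulants was proved by Wu, Ren, and Ponomarenko~\cite[Theorem~1.1]{WRP}. For the numbers $a$ and $n$ described below, they found a circulant of order $n$ and $\WL$-dimension at least $\lfloor c(\varepsilon)\sqrt a\rfloor$, provided that a bipartite cubic $3$-connected $\varepsilon$-expander on $a$ vertices exists. Their proof rests on coherent configurations and the structure theory of Schur rings over cyclic groups. We prove their theorem directly from the definitions, with an absolute constant and without the assumption on expanders.

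\begin{theorem}\label{main}
Let $a=2b$ be a positive even integer and $n=n_1\cdots n_a$. Suppose that every $n_i$ is a product of two different primes $\ge5$, and that $n_1\cdots n_b$ is coprime to $n_{b+1}\cdots n_a$. Then some undirected circulant of order $n$ has $\WL$-dimension, and even relative $\WL$-dimension, at least $\lfloor\sqrt a/17\rfloor$.
\end{theorem}

The construction takes a cubic graph as input, and for Theorem~\ref{main} a hexagonal grid on the torus is enough. An expander gives a linear bound. The existence of expanders is the only outside result used in the proofs, and it is needed only for the next two statements.

\begin{theorem}\label{linear}
For $a$ and $n$ as in Theorem~\ref{main}, some undirected circulant of order $n$ has relative $\WL$-dimension greater than $a/288$.
\end{theorem}

\begin{corollary}\label{cor}
There is a constant $c>0$ such that, for infinitely many $n$, some circulant of order $n$ has relative $\WL$-dimension at least $c\log n$.
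\end{corollary}

Since $\Omega(n)=2a$ for the orders in question, Theorem~\ref{linear} matches the upper bound of~\cite{WP} up to a constant factor. In particular, the largest relative $\WL$-dimension of a circulant of order at most $n$ grows like $\log n$. The question of this growth rate was left open in~\cite{WRP}.

Let us outline the proof and indicate its sources. As in~\cite{CFI}, we start from the parity equations of Tseitin~\cite{Tse} on a cubic graph, and hide a violated equation in the large component that remains after a few edges are deleted. From~\cite{WRP} we take the idea of placing such a system on the quotients of subgroup chains in coprime factors of a cyclic group. Multipliers acting separately on these quotients appear in~\cite{Muz,EP15}.

The simplification comes from splitting $n$ into four coprime factors instead of two. Three of them carry the variables, one variable of each equation in each factor, so that the only multipliers needed are $\pm1$. The fourth carries labels for the equations, chosen so that a clique of a prescribed size yields a solution of the system (Section~\ref{s:constr}). The two resulting circulants have different clique numbers, and there is no need to determine their Schur rings or their isomorphisms. Encoding solutions as cliques goes back to Karp~\cite{Karp}, and labels with distinct sums were used to place a clique problem inside a circulant by Codenotti, Gerace, and Vigna~\cite{CGV}. The $\WL_m$-equivalence is proved in Section~\ref{s:mult} by an explicit rule: in each of the three factors, a new point is translated or reflected together with the nearest point already mapped. The theorems are deduced in Section~\ref{s:final}.

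\section{WL-dimension of graphs}\label{s:wl}

\subsection{Definitions}
For a tuple $x$ of vertices of a graph, let $\tp(x)$ record which of its entries are equal and which are adjacent. Let $x_{j\leftarrow z}$ be the tuple $x$ with its $j$th entry replaced by~$z$. The $m$-dimensional Weisfeiler-Leman algorithm colors the $m$-tuples in rounds. It puts $\kappa_0(x)=\tp(x)$, and defines $\kappa_{i+1}(x)$ to consist of $\kappa_i(x)$ and the multiset of
\begin{equation}\label{wl}
\bigl(\tp(x,z),\ \kappa_i(x_{1\leftarrow z}),\ldots,\kappa_i(x_{m\leftarrow z})\bigr)
\end{equation}
over all vertices $z$. Two graphs are $\WL_m$-equivalent if in every round each color occurs equally often in both.

\subsection{Pebble games}
A \emph{partial isomorphism} from $\Gamma$ to $\Gamma'$ is an isomorphism between induced subgraphs of these graphs. The following standard criterion describes a winning strategy in Hella's bijective game with $m+1$ pebbles~\cite{Hel}; see also~\cite{CFI}.

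\begin{lemma}\label{game}
Let $\cF$ be a set of partial isomorphisms from $\Gamma$ to $\Gamma'$ that contains the empty map and is closed under restriction. Suppose that for each $f\in\cF$ defined on at most $m$ vertices there is a bijection $\theta$ from the vertices of $\Gamma$ to those of $\Gamma'$ such that $f\cup\{z\mapsto\theta(z)\}\in\cF$ for all $z$. Then $\Gamma$ and $\Gamma'$ are $\WL_m$-equivalent.
\end{lemma}

\begin{proof}
We claim that $\kappa_i(x)=\kappa_i(f(x))$ whenever $f\in\cF$ is defined on the entries of an $m$-tuple $x$. This is clear for $i=0$. For the induction step, restrict $f$ to the entries of $x$; the corresponding bijection $\theta$ matches the multisets~\eqref{wl} for $x$ and~$f(x)$. Finally, starting from the empty map and applying the hypothesis to one entry after another, we obtain a bijection between the $m$-tuples of $\Gamma$ and of $\Gamma'$ that sends each $x$ to $f(x)$ for some $f\in\cF$. By the claim, it preserves colors.
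\end{proof}

\section{The construction}\label{s:constr}

\subsection{The main theorem}
Throughout this section and the next, $\cG$ is a connected cubic graph, possibly with multiple edges, on the set $V=\{1,\ldots,2\ell\}$. Its edge set $E$ is partitioned into perfect matchings $E_1,E_2,E_3$, each having $\ell$ edges. A component of a subgraph of $\cG$ is called \emph{large} if it has more than $\ell$ vertices. Clearly, a subgraph has at most one large component.

\begin{theorem}\label{constr}
Let $n=N_0N_1N_2N_3$ with pairwise coprime factors. Assume that $N_0\ge16^\ell$ and that each of $N_1,N_2,N_3$ is a product of $\ell$ integers $\ge3$. Then there are undirected circulants $\Gamma$ and $\Gamma'$ of order $n$ with the following properties:
\begin{enumerate}
\item $\Gamma$ has a clique of size $2\ell+1$, and $\Gamma'$ has none;
\item if $m\ge1$ and $\cG-L$ has a large component for every set $L$ of at most $3m$ edges, then $\Gamma$ and $\Gamma'$ are $\WL_m$-equivalent.
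\end{enumerate}
\end{theorem}

Statement (1) is proved in Subsection~\ref{ss:clique}, and statement (2) in Subsection~\ref{ss:equiv}.

\subsection{Directions and levels}
Put $r_0=0$ and $r_v=4^{v-1}$ for $v\in V$. A sum of three of these numbers is less than $4^{2\ell}\le N_0$, and its digits in base $4$ determine the summands. Hence
\begin{equation}\label{sidon}
r_i+r_j+r_k\equiv r_{i'}+r_{j'}+r_{k'}\pmod{N_0}\quad\Rightarrow\quad\{i,j,k\}=\{i',j',k'\}
\end{equation}
as multisets. In particular, the residues $r_i-r_j$ with $i\ne j$ are nonzero and pairwise distinct modulo~$N_0$. We say that $x\in\mZ_n$ has \emph{direction} $(i,j)$ if $i\ne j$ and $x\equiv r_i-r_j\pmod{N_0}$. Thus $x$ has at most one direction.

For $c=1,2,3$, number the edges of $E_c$ from $1$ to $\ell$, and choose a chain of divisors
$$
1=Q_{c,0}\mid Q_{c,1}\mid\cdots\mid Q_{c,\ell}=N_c
$$
with all ratios at least $3$. For the $i$th edge $e$ of $E_c$, put $p_e=Q_{c,i-1}$ and $q_e=Q_{c,i}$. We call $e$ a \emph{level} of $x\in\mZ_n$ if $p_e\mid x$ and $q_e\nmid x$, and write $L(x)$ for the set of levels of~$x$. The element $x$ has no level in $E_c$ if $N_c\mid x$, and exactly one otherwise. The set $L(x)$ determines which of the numbers $q_e$ divide $x$.

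\subsection{The definition of the graphs}
For $t\in\{\pm1\}^V$, let $X_t$ consist of all $x\in\mZ_n$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(X1)] one of $x$, $-x$ has direction $(v,0)$ with $v\in V$, and is congruent to $s_ep_e$ modulo $q_e$ for each of the three edges $e$ at $v$, where the $s_e$ are signs with product~$t_v$;
\item[(X2)] $x$ has direction $(v,w)$ with $v,w\in V$, and $q_e\mid x$ for every edge $e$ joining $v$ and~$w$.
\end{enumerate}
If $v$ and $w$ are not adjacent, then (X2) restricts only the direction. We have $X_t=-X_t$ and $0\notin X_t$. Let $\mathbf 1$ be the vector with all entries $1$, and let $\tau$ differ from it at the vertex $1$ only. Put
$$
\Gamma=\cay(\mZ_n,X_{\mathbf 1})\qquad\text{and}\qquad\Gamma'=\cay(\mZ_n,X_\tau).
$$

\subsection{Proof of Theorem~\ref{constr}(1)}\label{ss:clique}
Put $x_0=0$. For $v\in V$, define $x_v$ by the conditions $x_v\equiv r_v\pmod{N_0}$ and $x_v\equiv p_e\pmod{N_c}$, where $c=1,2,3$ and $e$ is the edge of $E_c$ at~$v$. Then $x_v-x_0$ satisfies (X1) with all signs equal to~$1$, and $x_v-x_w$ satisfies (X2) for $v\ne w$. So $x_0,\ldots,x_{2\ell}$ form a clique in $\Gamma$.

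Now let $K$ be a clique of size $2\ell+1$ in $\cay(\mZ_n,X_t)$. We show that $\prod_vt_v=1$, which excludes $t=\tau$. After a translation, we may assume that $0\in K$. The other $2\ell$ elements of $K$ have directions, and these are distinct, because no element of $X_t$ is divisible by~$N_0$. Take two of the elements, with directions $(i,j)$ and $(i',j')$, and let $(i'',j'')$ be the direction of their difference. By~\eqref{sidon},
$$
\{i,j',j''\}=\{j,i',i''\}
$$
as multisets. If $i\ne i'$ and $j\ne j'$, then the left-hand side has at least two members outside $\{j,i'\}$, while the right-hand side has at most one. So any two of our $2\ell$ directions agree in a coordinate, and therefore all of them agree in the same coordinate. Replacing $K$ by $-K$ if necessary, we may assume that they are all the pairs $(i,j)$, $i\ne j$, for one fixed $j$. Thus
$$
K=\{x_0,\ldots,x_{2\ell}\},\qquad\text{where }x_i\equiv r_i-r_j\pmod{N_0}.
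$$

For $v\in V$, the element $x_v-x_0$ has direction $(v,0)$. By (X1), it is congruent to $s_{v,e}p_e$ modulo $q_e$ for each edge $e$ at $v$, where the three signs $s_{v,e}$ have product~$t_v$. If $e$ joins $v$ and $w$, then $q_e\mid x_v-x_w$ by (X2). Since $q_e/p_e\ge3$, this gives $s_{v,e}=s_{w,e}$. Hence every edge contributes two equal signs to $\prod_vt_v$, and this product is~$1$.\qed

\section{Local multipliers}\label{s:mult}

\subsection{Multiplying by signs}
Let $\sigma\in\{\pm1\}^E$. A vertex $v$ is a \emph{defect} of $\sigma$ if the product of $\sigma_e$ over the three edges at $v$ differs from $\tau_v$. For $x,y\in\mZ_n$, we call $y$ a \emph{$\sigma$-image} of $x$ if $y\equiv x\pmod{N_0}$ and
\begin{equation}\label{image}
y\equiv\sigma_ex\pmod{q_e}\qquad\text{for all $e\in E$ such that }p_e\mid x.
\end{equation}
In this case, $-y$ is a $\sigma$-image of $-x$. The sign $\sigma_e$ in~\eqref{image} is irrelevant when $q_e\mid x$, so the definition involves only the values of $\sigma$ on $L(x)$.

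\begin{lemma}\label{images}
Let $y$ be a $\sigma$-image of $x$. Then
\begin{enumerate}
\item $L(y)=L(x)$; in particular, $y=0$ if and only if $x=0$;
\item if no defect of $\sigma$ has all three of its edges in $L(x)$, then $x\in X_{\mathbf 1}$ if and only if $y\in X_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ has a level $e\in E_c$, then $y\equiv\pm x\pmod{q_e}$, so $e$ is a level of $y$. Otherwise $N_c\mid x$, and~\eqref{image} for the last edge of $E_c$ gives $N_c\mid y$. Together with $y\equiv x\pmod{N_0}$, this proves~(1).

The elements $x$ and $y$ have the same direction, if any, and are divisible by the same numbers $q_e$. So (X2) holds for both or for neither. For (X1), negating both elements if necessary, we may assume that the direction is $(v,0)$. If some edge at $v$ lies outside $L(x)$, then (X1) fails for both. Otherwise, for each edge $e$ at $v$, we have $x\equiv s_ep_e$ if and only if $y\equiv\sigma_es_ep_e$ modulo $q_e$. The three signs $\sigma_e$ have product $\tau_v$, because $v$ is not a defect. This proves~(2).
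\end{proof}

\subsection{Extending by one point}
For $U\subseteq\mZ_n$, let $L(U)$ be the union of the sets $L(x-y)$ with $x,y\in U$. A map $f:U\to\mZ_n$ is a \emph{$\sigma$-map} if, for all $x,y\in U$, we have $f(x)\equiv x\pmod{N_0}$ and $f(x)-f(y)$ is a $\sigma$-image of $x-y$. Such a map is injective by Lemma~\ref{images}(1). It remains a $\sigma$-map when $\sigma$ is changed outside $L(U)$.

Let $f$ be a $\sigma$-map on $U\ne\varnothing$, and let $z\in\mZ_n$. For $c=1,2,3$, choose $u_c\in U$ so that $z-u_c$ is divisible by as many of the numbers $q_e$, $e\in E_c$, as possible; ties are broken by a fixed ordering of $U$. Put $\eta_c=\sigma_e$ if $z-u_c$ has a level $e\in E_c$, and $\eta_c=1$ otherwise. Define $z'\in\mZ_n$ by
\begin{equation}\label{rule}
z'\equiv z\pmod{N_0},\qquad z'\equiv f(u_c)+\eta_c(z-u_c)\pmod{N_c},\quad c=1,2,3.
\end{equation}

\begin{lemma}\label{extend}
In this notation, $f\cup\{z\mapsto z'\}$ is a $\sigma$-map. Moreover, $L(U\cup\{z\})$ has at most three edges outside $L(U)$.
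\end{lemma}

\begin{proof}
Let $u\in U$ and $e\in E_c$ be such that $p_e\mid z-u$. By the choice of $u_c$, the number $p_e$ divides $z-u_c$, and hence also $u_c-u$. Therefore
$$
z'-f(u_c)\equiv\sigma_e(z-u_c)\quad\text{and}\quad f(u_c)-f(u)\equiv\sigma_e(u_c-u)\pmod{q_e}.
$$
The first congruence holds because either $e$ is a level of $z-u_c$ and $\eta_c=\sigma_e$, or both sides vanish. The second holds because $f$ is a $\sigma$-map. Adding them shows that $z'-f(u)$ is a $\sigma$-image of $z-u$. In particular, $z'=f(z)$ if $z\in U$, and the first statement follows.

If, in addition, $q_e\nmid z-u$, then $q_e$ cannot divide both $z-u_c$ and $u_c-u$. So every level of $z-u$ in $E_c$ is the level of $z-u_c$ in $E_c$ or belongs to $L(U)$. This proves the second statement.
\end{proof}

\subsection{Proof of Theorem~\ref{constr}(2)}\label{ss:equiv}
For a set $L$ of at most $3m$ edges, let $C(L)$ be the large component of $\cG-L$. Note that $C(L')\subseteq C(L)$ if $L\subseteq L'$. One-element sets have no levels, so Lemma~\ref{extend}, applied to identity maps with all signs equal to $1$, gives $|L(U)|\le3m$ whenever $|U|\le m+1$. Let $\cF$ consist of the maps $f:U\to\mZ_n$ with $|U|\le m+1$ such that
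\begin{quote}
$f$ is a $\sigma$-map for some $\sigma$ that has exactly one defect, and this defect lies in $C(L(U))$.
\end{quote}
We verify the hypotheses of Lemma~\ref{game}.

A vertex with all three edges in $L(U)$ is isolated in $\cG-L(U)$, so it is not in $C(L(U))$. By Lemma~\ref{images}, every $f\in\cF$ is therefore a partial isomorphism from $\Gamma$ to~$\Gamma'$. The set $\cF$ is closed under restriction, since $C(L(U))$ can only grow when $U$ shrinks. The vector $\sigma$ with all entries $1$ has exactly one defect, and $C(\varnothing)=V$. Hence $\cF$ contains the empty map and all one-point maps $z\mapsto z$. In particular, for the empty map we may take $\theta$ to be the identity.

Now let $f\in\cF$ have domain $U$ with $1\le|U|\le m$, and let $\sigma$ be as in the definition of $\cF$. For each $L\supseteq L(U)$ with $|L|\le3m$, fix a path in $\cG-L(U)$ from the defect of $\sigma$ to a vertex of $C(L)$. Such a path, possibly of length zero, exists because $C(L)\subseteq C(L(U))$. Let $\sigma^L$ be obtained from $\sigma$ by changing the signs on the edges of this path. The only defect of $\sigma^L$ is the end of the path. Also, $f$ is a $\sigma^L$-map, since no sign on $L(U)$ was changed.

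Given $z\in\mZ_n$, put $L=L(U\cup\{z\})$, and let $\theta(z)$ be the point $z'$ defined by~\eqref{rule} with $\sigma^L$ in place of $\sigma$. By Lemma~\ref{extend}, $f\cup\{z\mapsto\theta(z)\}\in\cF$. It remains to see that $\theta$ is injective. By Lemma~\ref{images}(1),
$$
L(z-u)=L(\theta(z)-f(u))\qquad\text{for all }u\in U,
$$
so $\theta(z)$ determines the sets $L(z-u)$. These determine $L$, the points $u_c$, and the signs $\eta_c$. The congruences~\eqref{rule} then determine $z$.\qed

\section{Proof of Theorems~\ref{main} and~\ref{linear}, and Corollary~\ref{cor}}\label{s:final}

\subsection{Splitting the order}
Let $a$, $b$, and $n$ be as in Theorem~\ref{main}. The number $P=n_1\cdots n_b$ has $2b$ prime factors, and no prime occurs more than $b$ times. Multiply together the maximal prime power divisors of $P$, one at a time, until the product has at least $b/2$ prime factors. At that moment it has fewer than $3b/2$, so the complementary divisor has more than $b/2$. Treating $n_{b+1}\cdots n_a$ in the same way, we obtain
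$$
n=N_0N_1N_2N_3,
$$
where the factors are pairwise coprime and $\Omega(N_i)\ge a/4$ for each $i$.

Let $1\le\ell\le a/8$. Then $N_0\ge5^{2\ell}>16^\ell$, and each of $N_1,N_2,N_3$ can be written as a product of $\ell$ integers $\ge5$. Thus Theorem~\ref{constr} applies to any graph $\cG$ on $2\ell$ vertices as in Section~\ref{s:constr}, and the circulants $\Gamma$ and $\Gamma'$ are not isomorphic by its first statement.

\subsection{Proof of Theorem~\ref{main}}
Put $d=\lfloor\sqrt a/17\rfloor$; we may assume that $d\ge1$. Let $k=6d$ and $\ell=k^2$, so that $\ell\le36a/289<a/8$. Let $\cG$ have the vertex set $\mZ_k\times\mZ_k\times\{0,1\}$, and let the matchings $E_1,E_2,E_3$ join $(i,j,0)$ to
$$
(i,j,1),\qquad(i+1,j,1),\qquad(i,j+1,1),
$$
respectively. Then $E_1\cup E_2$ consists of $k$ disjoint cycles of length $2k$, the \emph{rows}, and $E_1\cup E_3$ consists of $k$ such cycles, the \emph{columns}. Every row meets every column; in particular, $\cG$ is connected.

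Let $m<d$, so that $3m<k/2$. After at most $3m$ edges are deleted, more than $k/2$ rows and at least one column remain intact. They all lie in one component, which has more than $k^2=\ell$ vertices. By Theorem~\ref{constr}, the nonisomorphic circulants $\Gamma$ and $\Gamma'$ are $\WL_m$-equivalent. Hence the relative $\WL$-dimension of $\Gamma$ is at least $d$.\qed

\subsection{Proof of Theorem~\ref{linear}}
Put $d=\lfloor a/288\rfloor$; again we may assume that $d\ge1$. Let $\ell=36d\le a/8$. By a theorem of Marcus, Spielman, and Srivastava~\cite[Theorem~1.1]{MSS}, there is a union $\cG$ of three perfect matchings on $2\ell$ vertices, possibly with multiple edges, whose second largest adjacency eigenvalue $\lambda$ is less than $2\sqrt2$. Let $\Delta$ be a set of vertices with $1\le|\Delta|\le\ell$. The Rayleigh quotient of its indicator vector shows that the number of edges leaving $\Delta$ is at least
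$$
(3-\lambda)\,\frac{|\Delta|\,(2\ell-|\Delta|)}{2\ell}>\frac{|\Delta|}{12}.
$$
In particular, $\cG$ is connected. If $\cG-L$ has no large component, then summing over its components gives $2|L|>2\ell/12$, that is, $|L|>3d$. So Theorem~\ref{constr}(2) applies to all $m\le d$, and the relative $\WL$-dimension of $\Gamma$ is at least $d+1>a/288$.\qed

\subsection{Proof of Corollary~\ref{cor}}
Take $n_i=5\cdot7$ for $i\le b$ and $n_i=11\cdot13$ for $i>b$. Then $n=5005^b$, and the bound in Theorem~\ref{linear} equals $\log n/(144\log5005)$.\qed

\end{document}
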